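\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\fa{{\mathcal F}}
\def\O{{\mathcal O}}
\def\bc{{\mathbb C}}
\def\bp{{\mathbb P}}
\def\bz{{\mathbb Z}}
\def\re{{\mathbb R}}
\def\po{\partial}
\def\ve{\varepsilon}
\def\vr{\varphi}
\def\Diff{\operatorname{Diff}}
\def\dev{\operatorname{dev}}
\def\sing{\operatorname{sing}}
\def\mI{\operatorname{Im}}

\title{An extension theorem for transverse projective structures\\ on Zariski open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a transverse projective structure of a codimension one foliation, defined on the complement of a hypersurface in a projective manifold, extends meromorphically through the hypersurface unless the foliation has a Liouvillian first integral. Nothing is assumed about the singularities. As an application, we classify the foliations which are transversely projective on a Zariski open set.
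\end{abstract}

\section{Introduction}

Let $\fa$ be a singular holomorphic foliation of codimension one on a complex manifold $X$. A {\it transverse projective structure} on an open set $W$ is an atlas of submersive first integrals $f_i$ on $W\setminus\sing(\fa)$, with values in $\bp^1$, related by M\"obius maps. It is {\it affine} if the $f_i$ take values in $\bc$ and are related by affine maps. For any local submersive first integral $z$, the Schwarzian derivative $\sigma_z=\{f_i;z\}$ is a holomorphic function of $z$, and
\begin{equation}\label{eq:schwarz}
\sigma_z=\sigma_w\,(dw/dz)^2+\{w;z\}.
\end{equation}
The collection $\sigma=(\sigma_z)$ determines the structure. If the $\sigma_z$ are allowed to have poles we speak of a {\it meromorphic} projective structure. Meromorphic affine structures are defined in the same way, by means of $f_i''/f_i'$.

When $X$ is projective, a meromorphic structure defined on all of $X$ is called {\it rational}. A rational projective structure amounts to a {\it projective triple} of rational one-forms \cite{Sc97}:
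\[
d\Omega=\eta\wedge\Omega,\qquad d\eta=\Omega\wedge\xi,\qquad d\xi=\xi\wedge\eta,
\]
where $\Omega$ defines $\fa$. A rational affine structure amounts to such a triple with $\xi=0$. By Singer's theorem \cite{Singer}, it exists if and only if $\fa$ has a Liouvillian first integral.

On a surface, if $\fa$ is generated by $v=\po_x+p\,\po_y$, a projective structure is recorded by the function $\mathsf s=\{f_i;y\}$ and an affine structure by $\mathsf e=\po_y^2f_i/\po_yf_i$. The structures correspond to the solutions of
\begin{equation}\label{eq:linear}
v(\mathsf s)+2p_y\mathsf s+p_{yyy}=0,\qquad\text{respectively}\qquad v(\mathsf e)+p_y\mathsf e+p_{yy}=0.
\end{equation}
In particular the average of finitely many structures is a structure, and extension theorems for meromorphic functions apply to structures.

Suppose that $\sigma$ is a projective structure on the complement of a hypersurface $D$. It extends holomorphically through the noninvariant components of $D$, as one sees in a flow box. At a generic point of an invariant component $\{z=0\}$, the function $\sigma_z$ has an isolated singularity at $z=0$. If this singularity is essential we say that $\sigma$ is {\it essential} along the component. By Levi's theorem \cite{Siu}, $\sigma$ extends meromorphically through $D$ exactly when it is essential along no component.

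\subsection{The Extension Theorem}

The problem of extending $\sigma$ is at the center of the work of Sc\'ardua \cite{Sc97,Sc04} and of Camacho and Sc\'ardua \cite{CS01,CS10}. The local theorem of \cite{CS10} extends $\sigma$ through the separatrices of a germ on a surface, provided that $\sigma$ is already known to extend near an annulus in each resonant separatrix. This leads in \cite{Sc04} to a classification of the foliations on $\bp^1\times\bp^1$ which are transversely projective outside a curve whose singular points are non-resonant generalized curves.

Cousin and Pereira \cite{CP}, and Loray, Pereira and Touzet \cite{LPT}, later obtained structure theorems with no condition on the singularities. They assume from the start that the structure is rational. Indeed, the class of foliations which are merely transversely projective on a Zariski open set is set aside in \cite{LP} as too permissive. We prove that on projective manifolds the two classes coincide.

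\begin{Theorem}[Extension theorem]\label{thm:main}
Let $\fa$ be a codimension one foliation on a projective manifold $X$, let $D\subset X$ be a hypersurface, and let $\sigma$ be a transverse projective structure for $\fa$ on $X\setminus D$. Then $\sigma$ is rational, or $\fa$ has a rational affine structure. In both cases $\fa$ admits a projective triple of rational one-forms.
\end{Theorem}

The second alternative cannot be omitted: for $dy=y\,dx$, the submersion $\exp(ye^{-x})$ defines on $\bc^2$ a structure with $\mathsf s=-e^{-2x}/2$. The theorem is also truly global, since it fails for germs of saddle-nodes (Remark~\ref{rem:local}). The resulting classification is given in Section~\ref{sec:appl}.

The main case is that of a surface. If $\sigma$ is essential along some curve, a comparison of growth rates produces an invariant divisor $A$ with the intersection numbers of a fibre (Section~\ref{sec:div}). The holonomy of $A$ is virtually cyclic, so there are first integrals on sectors around $A$ (Section~\ref{sec:hol}). Either $A$ is a fibre or its complement is strongly pseudoconvex (Section~\ref{sec:ueda}). In each case the sectorial first integrals yield a rational affine structure (Section~\ref{sec:proof}).

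Several ideas come from earlier work. The choice of $A$ follows the pattern of the separatrix theorem \cite{CSad}. Transporting holonomy through corners goes back to \cite{CLS,CS01}. Section~\ref{sec:ueda} adapts to reducible curves the theory of Ueda \cite{Ueda} and Neeman \cite{Neeman}; some nodal cases are treated by Koike \cite{Koike}. Ueda's theory was used to extend transverse structures from a smooth compact leaf in \cite{CLPT}.

\section{Resolution of singularities: the essential divisor}\label{sec:div}

Until \S\ref{ss:higher} we assume that $X$ is a surface, that $\sigma$ is not rational, and that $\fa$ has no rational first integral. (A rational first integral gives a rational affine structure.) By Seidenberg's theorem \cite{Seidenberg} we may suppose that each singularity of $\fa$ is {\it irreducible}. This means that it is either nondegenerate, with quotient of eigenvalues outside $\mathbb Q_+$, or a saddle-node. A saddle-node has a {\it strong} separatrix, and a {\it weak} one which may diverge. We may also suppose that $D$ is invariant, with smooth components and normal crossings. Let $Z\ne\emptyset$ be the union of the components along which $\sigma$ is essential.

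\subsection{Local diffeomorphisms}

We use the following theorem of P\'erez-Marco (\cite{PM95}, \cite[Theorem 7]{PM18}): if $f\in\Diff(\bc,0)$ has multiplier $e^{2\pi i\theta}$ with $\theta\in\re\setminus\mathbb Q$, then no orbit other than $\{0\}$ converges to $0$. For results related to the next lemma see \cite{Touzet}.

\begin{Lemma}\label{lem:mult}
Let $f\in\Diff(\bc,0)$ preserve a projective structure $\sigma$ on a punctured disc, essential at $0$. Then $f'(0)$ is a root of unity.
\end{Lemma}

\begin{proof}
If $|f'(0)|\ne1$, then in a linearizing coordinate \eqref{eq:schwarz} gives $\sigma_z=c/z^2$, which is not essential. Suppose that $f'(0)$ has modulus one and infinite order. The monodromy around $0$ and a lift of $f$ act on the developing map of $\sigma$ by commuting M\"obius maps $T$ and $M$. Then $T$ and $M^2$ preserve a nonzero holomorphic vector field on $\bp^1$. Replace $f$ by $f^2$ and pull this field back. We obtain an $f$-invariant holomorphic vector field $V\po_z$ on a punctured disc $\Delta^*$. As $\sigma_z$ is a rational expression in $V,V',V''$, the function $V$ has an essential singularity at $0$.

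Let $\phi_s$ be the complex flow of $V\po_z$. Let $d(z)$ be the infimum of the lengths, in the metric $|dz|/|V|$, of the paths in $\Delta^*$ that start at $z$ and tend to $0$. It has a positive lower bound outside each neighborhood of $0$. If $d\equiv\infty$, then the flow of all points near $0$ is defined on a fixed disc $|s|<c$, with values in $\Delta$, and $V$ is bounded by Cauchy's estimate. Hence $W=\{d<\delta\}$ is nonempty for every $\delta>0$. For small $\delta$ the set $W$ is invariant by $f^{\pm1}$, we have $d\circ f=d$ on $W$, and $\phi_s(z)$ is defined for $z\in W$ and $|s|<d(z)$.

Fix $z_0\in W$. Its component $W_0$ accumulates at $0$. By P\'erez-Marco's theorem the orbit of $z_0$ accumulates at a point other than $0$. This point is not a zero of $V$, since $d$ tends to infinity at such zeros. So there are integers $m_k\ge1$ and numbers $\ve_k\to0$ with $f^{m_k}(z_0)=\phi_{\ve_k}(z_0)$. As $f$ commutes with the flow, $f^{m_k}=\phi_{\ve_k}$ on any given compact subset of $W_0$ for large $k$. Also $\ve_k\ne0$, because $f$ has infinite order. Let $e$ be a limit of $\ve_k/|\ve_k|$. Then $d$ is constant on the real trajectories of $eV\po_z$ in $W_0$, and these trajectories are therefore complete.

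Following paths of almost minimal length, we find $s_0$ with $|s_0|=d(z_0)$ and $d(\phi_{\rho s_0}(z_0))=(1-\rho)d(z_0)$ for $0\le\rho<1$. In particular $s_0/e\notin\re$. The map
\[
\rho s_0+\tau e\longmapsto\phi_{\tau e}\circ\phi_{\rho s_0}(z_0),\qquad 0<\rho<1,\ \tau\in\re,
\]
is holomorphic and nonconstant on a strip, and tends uniformly to $0$ as $\rho\to1$. This contradicts the reflection principle.
\end{proof}

\subsection{Growth through an irreducible singularity}

Let $S$ be a component of $D$ or a local separatrix. On a disc transverse to $S$ at a regular point of $\fa$, with coordinate $z$, put
\[
m_S(s)=\log\big(1+\max\{|\sigma_z| : e^{-s}\le|z|\le\rho\}\big),
\]
where $\rho$ is small and fixed. Then $\sigma$ is not essential along $S$ if and only if $m_S(s)=O(s)$. For $0<a\le\infty$ we write $S\prec_aS'$ if
\[
m_S(bs)\le m_{S'}(s)+O(s)\qquad\text{for every } 0<b<a.
\]
This relation does not depend on the transversals. It is transitive, the constants being multiplied.

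\begin{Lemma}\label{lem:growth}
Consider a singularity with two separatrices $S=\{u=0\}$ and $S'=\{w=0\}$.
\begin{itemize}
\item[\rm(i)] If its linear part is $u\po_u-\lambda w\po_w$ with $\lambda>0$, then $S\prec_{1/\lambda}S'$.
\item[\rm(ii)] If it is a saddle-node with strong separatrix $S'$, then $S\prec_\infty S'$.
\end{itemize}
\end{Lemma}

\begin{proof}
The foliation is generated by $P\po_u+\beta(w)\po_w$, where $P=u(1+\ve(u,w))$, $\ve(0)=0$, and $\beta=-\lambda w$ or $\beta=-w^{k+1}$. We work in a bidisc where $|\ve|$ is as small as we wish. Start at $(u,w_0)$, with $w_0>0$ fixed and $|u|\ge e^{-bs}$. Follow the flow for positive time $T$, until $|u|$ reaches a fixed value $u_0$. Then $T\le(1+\eta)bs+O(1)$, with $\eta$ arbitrarily small. At the endpoint $w=w_0e^{-\lambda T}$ in case (i), and $w=(w_0^{-k}+kT)^{-1/k}$ in case (ii). In both cases $we^s\to\infty$ for the values of $b$ under consideration.

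Let $\mathsf s$ be the Schwarzian of the structure with respect to $u$. By \eqref{eq:linear}, $d\mathsf s/dT=-2P_u\mathsf s-P_{uuu}$, so $1+|\mathsf s|$ changes by a factor at most $e^{O(s)}$ along the trajectory. Near the endpoint, holonomy along the circle $|u|=u_0$ of $S'$ gives a first integral $z=w\cdot(\text{unit})$, with $z_u=\beta(w)\cdot(\text{unit})$. Hence $\{z;u\}$ is bounded, and $|\mathsf s|\le C(1+|\sigma_z|)$ there.
\end{proof}

\subsection{The index theorem}

\begin{Proposition}\label{prop:A}
There is a connected divisor $A=\sum a_iA_i$, with $a_i>0$ and $A_i\subset Z$, such that $A\cdot A_i=0$ for all $i$. Each singularity of $\fa$ on $A$ is of one of the following types:
\begin{itemize}
\item[\rm(i)] a corner $A_i\cap A_j$, where $\fa$ is a saddle and $A_i$ has index $-a_j/a_i$;
\item[\rm(ii)] a smooth point of the support of $A$, where $\fa$ is a saddle-node with strong separatrix in $A$.
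\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:mult}, applied to the local holonomy, each nondegenerate singularity on $Z$ has a negative rational quotient of eigenvalues. By Lemma~\ref{lem:growth} both of its separatrices lie in $Z$. By the same lemma, if the weak separatrix of a saddle-node lies in $Z$, then so does the strong one.

Form a graph whose vertices are the components of $Z$, with an arrow of weight $a$ from $S$ to $S'$ for each relation $S\prec_aS'$ provided by Lemma~\ref{lem:growth}. A saddle gives two opposite arrows of inverse weights. A closed walk whose weights have product greater than one would give $m_S(bs)\le m_S(s)+O(s)$ for some $b>1$. By iteration $m_S(s)=O(s)$, which is false for $S\subset Z$. So closed walks use only saddles, and have total weight one.

Let the $A_i$ be the vertices of a strongly connected component of the graph with no outgoing arrow. No saddle-node has its weak separatrix in an $A_i$. The condition on closed walks gives positive integers $a_i$ as in (i). The index of a strong separatrix is zero. The index theorem \cite{CSad} now reads $A_i^2=-\sum_{j\ne i}(A_i\cdot A_j)\,a_j/a_i$.
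\end{proof}

\section{The holonomy of the divisor}\label{sec:hol}

\subsection{A covering}

Let $N$ be a small neighborhood of $A$ which retracts onto $A$. It will be shrunk freely. The bundle $\O(A)$ is topologically trivial on $N$, so it has an $m$-th root, where $m$ is a common multiple of the $a_i$. Take the corresponding cyclic covering branched along $A$, normalize it, resolve its rational double points minimally, and keep one connected component. We obtain a smooth surface $Y$ and a proper map $\pi\colon Y\to N$. Outside $A$ it is a Galois covering, whose group $G$ acts on $Y$. We have $\pi^*A=mC$, where $C$ is a connected reduced curve with normal crossings.

The construction is monomial at the corners. Hence the singularities on $C$ of the lifted foliation, still called $\fa$, are saddle-nodes with strong separatrix in $C$, and corners with quotient of eigenvalues $-1$. In suitable coordinates a corner is generated by
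\[
v=u\big(1+uw\,\ve(u,w)\big)\po_u-w\po_w .
\]
We may replace $Y$ by any finite unramified covering which is Galois over $N\setminus A$. Every finite unramified covering of $Y$ is dominated by one of these.

Choose local equations $x_\alpha$ of $C$ as follows: a first integral at regular points, the function $uw$ at corners, and an equation of the strong separatrix at saddle-nodes. A local generator of $\fa$ maps $x_\alpha$ into the ideal $(x_\alpha^2)$. So the quotients $x_\alpha/x_\beta$ are locally constant on $C$, and they define a character $\chi\colon\pi_1(C)\to\bc^*$.

A {\it transport} is a finite composition of holonomy maps along $C\setminus\sing(\fa)$ and of passages through corners. A passage follows the leaves inside the chart from $\{w=w_0\}$ to $\{u=u_0\}$, or back, with bounded variation of $\arg u$. It takes time $O(|\log|uw||)$, and $v(uw)=O((uw)^2)$, so it multiplies $uw$ by $1+o(1)$.

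Fix a transversal to $C$, with coordinate $z$. The transports from this transversal to itself form a group $\Gamma$. Its elements preserve $\sigma$. They are holomorphic on sectors of any opening, and of small radius, in the Riemann surface of the logarithm. They have the form $g(z)=\mu z(1+o(1))$, and the multipliers $\mu$ run through the image of $\chi$.

\subsection{The group of transports}

\begin{Lemma}\label{lem:rigid}
Let $q$ be an entire function of period $1$, regarded as the Schwarzian of a projective structure on $\bc$. Let $\Sigma$ be a sector at infinity, of opening greater than $\pi$, bisected by a real half-axis. If $g(t)=t+c+o(1)$ is holomorphic on $\Sigma$ and preserves the structure, then $c$ is a period of $q$ and $g(t)=t+c$.
\end{Lemma}

\begin{proof}
We may assume that the half-axis is the positive one. The maps $g_n(t)=g(t+n)-n$ preserve the structure and tend to $t+c$. So $c$ is a period, and we may suppose that $c=0$. A developing map satisfies $\dev(t+1)=T\dev(t)$ and $\dev\circ g=M\dev$, with $T,M$ M\"obius maps. Thus $\dev\circ g_n=T^{-n}MT^n\dev$, and $T^{-n}MT^n\to1$. In the adjoint representation the entries of $T^{-n}MT^n$ are exponential polynomials in $n$, so the convergence is exponentially fast. Hence $g(t)-t$ is bounded on $\Sigma$ and decays exponentially on its bisector. It vanishes by the Phragm\'en--Lindel\"of principle.
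\end{proof}

\begin{Proposition}\label{prop:cyclic}
After passing to a finite unramified covering of $Y$, the character $\chi$ is trivial and $\Gamma$ is infinite cyclic, generated by a germ $h\in\Diff(\bc,0)$ tangent to the identity.
\end{Proposition}

\begin{proof}
We first find in $\Gamma$ a holomorphic germ $h\ne\mathrm{id}$ tangent to the identity. If $C$ carries a saddle-node or a nonlinearizable corner, we place the transversal near it and take the local holonomy \cite{MM}. Otherwise $\Gamma$ is a finitely generated subgroup of $\Diff(\bc,0)$. If it contains no such germ, it is finite by Lemma~\ref{lem:mult}. Then $\fa$ has a holomorphic first integral near $C$, and so infinitely many compact leaves in $X$. Jouanolou's theorem \cite{Jou} gives a rational first integral, which we have excluded.

Write $h(z)=z+cz^{k+1}+\cdots$. There are sectors $\Sigma_j$, $j\in\bz/2k\bz$, of opening between $\pi/k$ and $2\pi/k$, bisected by the attracting and repelling directions of $h$. They carry Fatou coordinates $t_j\sim-1/(kcz^k)$, with $t_j\circ h=t_j+1$. In the coordinate $t_j$ the structure $\sigma$ is given by a function $q_j$ of period $1$, which therefore extends to an entire function. If all the $q_j$ were constant, $\sigma_z$ would have polynomial growth. So we may assume that $q_0$ is nonconstant. Its periods form a group $\frac1l\bz$.

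Let $g\in\Gamma$ have multiplier $\mu$. Then $g^{-1}hg(z)=z+c\mu^kz^{k+1}(1+o(1))$, which reads $t+\mu^k+o(1)$ in each coordinate $t_j$. By Lemma~\ref{lem:rigid}, $\mu^k\in\frac1l\bz$. This holds for all integer powers of $g$, so $\mu^k=\pm1$. Thus $\chi$ has finite image, and we pass to a covering on which it is trivial. The new group $\Gamma$ contains a nontrivial power of $h$, which we rename $h$.

Now $\mu=1$ for all $g\in\Gamma$, and Lemma~\ref{lem:rigid} gives $g^{-1}hg=h$. So in each coordinate $t_j$ the function $g(t)-t$ is periodic and is $o(t)$. It is therefore constant. The constant is the same on consecutive sectors of the Riemann surface of the logarithm, because $t_{j+1}-t_j$ has a limit on their overlap. Hence $g$ is single-valued, and holomorphic at $0$. The constant is a period of $q_0$, so $\Gamma$ embeds in a cyclic group.
\end{proof}

\subsection{Sectorial first integrals}

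From now on $h$ is a generator of $\Gamma$, and $\Sigma_j,t_j,q_j$ refer to it. As $\chi$ is trivial, we can arrange that $x_\alpha/x_\beta=1$ on $C$. There is then a continuous function $x=x_\alpha(1+o(1))$ near $C$, which we normalize so that $x\sim z$ on the transversal. Each $g\in G$ satisfies $x\circ g=\mu_gx(1+o(1))$ for a root of unity $\mu_g$.

Let $Y_j$ be the set of points near $C$, and not on $C$, where $x\in\Sigma_j$. The sectors may be shrunk, keeping their opening greater than $\pi/k$. The function $H_j=\exp(2\pi it_j)$ is invariant under $\Gamma$. So transport extends it to a submersive first integral on $Y_j$, away from the saddle-nodes, with values in a copy $T_j$ of $\bc^*$. On the overlap of consecutive sectors
\[
H_{j+1}=\vr_j(H_j),
\]
where $\vr_j$ is a germ of biholomorphism of $\bp^1$ fixing $0$ or $\infty$, alternately. The function $q_j$ defines a holomorphic projective structure on $T_j$, and $\vr_j$ carries it to that of $T_{j+1}$.

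\begin{Lemma}\label{lem:sn}
Near a saddle-node $p\in C$ we have $H_j=K_j^{\nu_p}$ on $Y_j$, where $\nu_p$ is a nonzero integer and $K_j$ is a holomorphic submersion. If the weak separatrix converges, $K_j$ vanishes on it. If $C$ carries at least one saddle-node, then every $\vr_j$ is a M\"obius map.
\end{Lemma}

\begin{proof}
The local holonomy at $p$ corresponds to a power $h^{n_p}$, with $n_p\ne0$. We use the sectorial normalization of saddle-nodes \cite{MR}. Let $C=\{w=0\}$ near $p$. Over each sector $\Sigma_j$ there is a first integral
\[
K_j=u_j\,w^{-\lambda}\exp(1/kw^k),\qquad u_j=u+O(w).
\]
On the overlaps where the exponential is large, $K_{j+1}=aK_j+b$ for some constants $a,b$. On a transversal to $C$, the function $-\frac1{2\pi i}\log K_j$ is a Fatou coordinate of the local holonomy, and so is $t_j/n_p$. They differ by a constant. After rescaling $K_j$ we get $H_j=K_j^{\nu_p}$ with $\nu_p=-n_p$.

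Since $\Gamma$ is abelian, the exponents of the local holonomies on each component of $C$ add up to zero. The two exponents at a corner are opposite. Thus $\sum_p\nu_p=0$, and both signs occur. On an overlap where $H_j$ is large, choose $p$ with $\nu=\nu_p>0$. We get $\vr_j(H)=(aH^{1/\nu}+b)^\nu$. This is single-valued near $\infty$, so $\nu=1$ or $b=0$, and $\vr_j$ is affine. On an overlap where $H_j$ is small, use a point with $\nu_p<0$ in the same way.
\end{proof}

\section{Neighborhoods of the divisor}\label{sec:ueda}

The next result does not involve the foliation. It uses only the covering $Y$ and the equations $x_\alpha$, with $x_\alpha/x_\beta=1$ on $C$.

\begin{Proposition}\label{prop:ueda}
One of the following holds:
\begin{itemize}
\item[\rm(i)] the support of $A$ is a fibre of a morphism $P\colon X\to B$ onto a curve, with connected fibres;
\item[\rm(ii)] there is a strictly plurisubharmonic function on $N\setminus A$ which tends to $+\infty$ at $A$.
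\end{itemize}
\end{Proposition}

\begin{proof}
Suppose that $x_\alpha/x_\beta=1+O(x^n)$ for some $n\ge1$, and put $y_\alpha=x_\alpha^{-n}$. The differences $y_\alpha-y_\beta$ are holomorphic, and they define a class in $H^1(C,\O)$. If this class vanishes, subtracting holomorphic functions from the $y_\alpha$ gives new equations with $x_\alpha/x_\beta=1+O(x^{n+1})$.

Assume first that this process never stops. For every multiple $j$ of $|G|$, suitable functions $x_\alpha^{-jm}$ define a section of $\O_Y(jmC)/\O_Y$ whose leading term is $G$-invariant. Its average over $G$ descends to a section of $\O_X(jA)/\O_X$ with a pole of exact order $jA$; here we use that the double points we resolved are rational. As $H^1(X,\O)$ has finite dimension, some nonconstant rational function has all its poles on $A$. Since $A\cdot A_i=0$, its generic level curve is disjoint from $A$. So it is a morphism, and its Stein factorization gives (i).

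Assume now that the class is nonzero for some $n$. We construct the function of (ii) on $Y\setminus C$. Summing it over $G$ will finish the proof. Put $\ell=-\log|x|$ and $r=|x|^{-n}$.

\medskip\noindent{\bf Step 1. A family of curves.}
Cover $C$ by two open sets of $Y$. The first, $U_0$, is a union of small disjoint bidiscs, centered at the nodes and at one further point. In it $x_0=uw$ at the nodes. The second is a product $U_1=R\times\Delta$ with coordinates $(z,x_1)$, where $R$ is the complement in $C$ of smaller discs. Such a choice is possible because $R$ is Stein. The overlaps are neighborhoods of annuli, and the transition has the form
\[
(z,x_1)\mapsto\big(w(z,x_1),\ x_1+O(x_1^{n+1})\big),
\]
where $w$ denotes a coordinate along the branch in question. Glue the same pieces by $(z,x)\mapsto(w(z,x),x)$ instead. This gives a proper family of curves $x\colon\mathcal C\to\Delta$ with central fibre $C$. The function $c=y_1-y_0$ of $(z,x_1)$ is a holomorphic cocycle on $\mathcal C$, and its class is nonzero on $C$.

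\medskip\noindent{\bf Step 2. A harmonic correction.}
Choose a symplectic basis $a_j,b_j$ of the homology of a smooth fibre, such that the vanishing cycles lie in the span of the $a_j$. Let $r_e$ be the coordinate vector of the vanishing cycle of the node $e$. Let $\beta=(\beta_j)$ be the relative differentials with normalized $a$-periods, and let $J(x)$ be the imaginary part of their matrix of $b$-periods. We use the following classical facts (see \cite[Chapter III]{Fay}). The $\beta_j$ extend to $C$. Near $e$, on the fibres, $\beta-\frac{r_e}{2\pi i}\frac{du}u$ is the differential of a holomorphic function of $(u,w)$. Finally,
\[
J=\frac{\ell}{2\pi}M+J_0(x),\qquad M=\sum_er_er_e^{\,t},
\]
where $J_0$ is harmonic and $J_0(0)$ is positive definite on $\ker M$. Block inversion shows that $J^{-1}$ and $\ell J^{-1}r_e$ are real analytic functions of $(1/\ell,x)$ near $(0,0)$.

Put $(\eta_j)=J^{-1}\mI\int\beta$, integrating along the fibres from a fixed holomorphic section. The multivalued functions $\eta_j$ are harmonic on the fibres, with $a$-periods $0$ and $b$-periods $\delta_{jl}$. These period classes come from $H^1(C,\re)$. By Serre duality their images form a basis of $H^1(C,\O)$, and hence of the $\O(\Delta)$-module $H^1(\mathcal C,\O)$. Expand the class of $c$ in this basis, with coefficients $c_j(x)$, not all zero at $0$. We obtain functions $g_\alpha$ on $U_\alpha\setminus C$, with $g_0-g_1=c$ in $\mathcal C$, which are locally of the form
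\[
g_\alpha=f+\eta,\qquad \eta=\sum c_j(x)\eta_j,
\]
with $f$ holomorphic across $C$.

Each time a path of integration crosses a node $e$, it adds to $\mI\int\beta$ a constant multiple of $r_e\ell$. So, locally,
\begin{equation}\label{eq:eta}
\eta=\sum B_iG_i .
\end{equation}
Here each $B_i$ is analytic in $(1/\ell,x)$. Each $G_i$ is pluriharmonic and smooth across $C$, except for a term $G_i=\log|u|$ near the nodes. The derivatives of positive order of the $B_i$ with respect to $\log x$ and its conjugate are $O(\ell^{-2})$.

Regard $g_\alpha$ as a function on $U_\alpha\subset Y$, and put $\tau_\alpha=y_\alpha+g_\alpha$. On the overlaps,
\[
\tau_1-\tau_0=g_0(w,x_1)-g_0(w,x_0)=O(r^{-1}\ell^{-2}),
\]
and the same bound holds for the derivatives in $(w,\log x)$. Patch $\tau_0$ and $\tau_1$ by a fixed partition of unity. We get a function $\tau$ on $Y\setminus C$ with $|\tau|\sim r$.

\medskip\noindent{\bf Step 3. The Levi form of $|\tau|^2$.}
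Give the fibres of $\mathcal C$ a conformal metric, equal to $|du/u|^2$ near the nodes and smooth on $\mathcal C$ elsewhere. Their area is $O(\ell)$. Let $\theta$ be a local multiple of $dz$, or of $du/u$, of unit length on the fibres. Write $d\eta=p^+\theta+p^-\bar\theta$ on the fibres. The functions $p^\pm$ are bounded, and $|p^\pm|$ are globally defined. By Riemann's bilinear relations, the integrals over a fibre satisfy
\begin{equation}\label{eq:norm}
\int|p^+|^2=\int|p^-|^2=\mathrm{const}\cdot\sum (J^{-1})_{jl}\,c_j\bar c_l\ \ge\ \mathrm{const}/\ell .
\end{equation}
Let $\psi$ be a positive function, equal to $(|u|^2+|w|^2)^{1/2}$ near the nodes and smooth elsewhere. Its integral over the fibres is bounded.

For a tangent vector $\zeta$ of type $(1,0)$, put $a=d(y_\alpha+f)(\zeta)$ and $b=\theta(\zeta)$. Then $r\,|d\log x(\zeta)|=O(|a|+\psi|b|)$. From \eqref{eq:eta} and the estimate on the overlaps we get
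\begin{gather*}
\po\tau(\zeta)=a+p^+b+O\big(\ell r^{-1}(|a|+|b|)\big),\qquad
\bar\po\tau(\bar\zeta)=p^-\bar b+O\big(\ell r^{-1}(|a|+|b|)\big),\\
r\,|\po\bar\po\tau(\zeta,\bar\zeta)|=O\big(\ell^{-2}(|ab|+\psi|b|^2)+r^{-1}(|a|^2+|b|^2)\big).
\end{gather*}
The Levi form of $|\tau|^2$ is $|\po\tau(\zeta)|^2+|\bar\po\tau(\bar\zeta)|^2+2\operatorname{Re}\big(\bar\tau\,\po\bar\po\tau(\zeta,\bar\zeta)\big)$. We have $|a+p^+b|^2\ge\frac14|a|^2-\frac13|p^+b|^2$. Hence, for small $x$ and some constant $K$, this Levi form is at least
\[
\tfrac15|a|^2+\kappa|b|^2,\qquad \kappa=|p^-|^2-\tfrac13|p^+|^2-K\ell^{-2}\psi-K\ell^{-4}.
\]
By \eqref{eq:norm}, the integral of $\kappa$ over a fibre is at least $\mathrm{const}/\ell$. So its mean value $\bar\kappa(x)$ is at least $\mathrm{const}/\ell^2$.

\medskip\noindent{\bf Step 4. Conclusion.}
On each smooth fibre let $\rho$ be the function of mean zero whose Levi form is $(\bar\kappa-\kappa)|\theta|^2$. The fibres have bounded geometry and area $O(\ell)$, so their first nonzero eigenvalue is at least $\mathrm{const}/\ell^2$. Elliptic estimates then bound $\rho$ and its derivatives along the fibres by powers of $\ell$. Differentiate the equation along a lift of $x\po_x$, and its conjugate, that is bounded with its derivatives in the coordinates $(z,\log x)$ and $(\log u,\log x)$. This gives bounds of the same kind for all derivatives of $\rho$ in these coordinates.

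Transfer $\rho$ to $Y$ by the same patching as before. Its Levi form becomes
\[
(\bar\kappa-\kappa)|b|^2+O\big(\ell^{K'}r^{-1}(|a|^2+|b|^2)\big)
\]
for some $K'$. Therefore the Levi form of $|\tau|^2+\rho$ is at least $\frac16|a|^2+\frac12\bar\kappa|b|^2$ near $C$. This function is strictly plurisubharmonic and tends to $+\infty$ at $C$.
\end{proof}

\section{Proof of the Extension theorem}\label{sec:proof}

We construct a rational affine structure in each of the two cases of Proposition~\ref{prop:ueda}.

\subsection{The divisor is a fibre}

The foliation $\fa$ is not the fibration $P$, since it has no rational first integral. Near $C$, in a coordinate on $B$ centered at $P(A)$, we have $P\circ\pi\sim\mathrm{const}\cdot x^M$ for some $M$. So if $\Delta$ is a sufficiently small disc near $P(A)$, not containing this point, each connected component of the preimage in $Y$ of the tube $\mathcal T=P^{-1}(\Delta)$ lies in some $Y_j$.

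Let $D_0$ be the union of the components of $D$ that dominate $B$. They meet $A$ as weak separatrices of saddle-nodes. We claim that $D_0\ne\emptyset$. Otherwise $\sigma$ is holomorphic on $Y_0$. The nonconstant first integral $q_0(t_0)$ is then holomorphic on $Y_0$: near a saddle-node it is a constant multiple of $K_0^2\sigma_{K_0}-\frac12$. So it is constant on the compact fibres contained in $Y_0$, and $\fa$ is the fibration. This proves the claim.

Let $N_\fa$ be the normal bundle of $\fa$. Call a section of $N_\fa^{d}$ {\it flat} if it is locally of the form $F(z)\po_z^d$, where $z$ is a first integral. By Lemma~\ref{lem:sn}, the section of $N_\fa$ dual to $dH_j/H_j$ is holomorphic and flat on $Y_j$, and vanishes over $D_0$. Multiply these sections over the $d=|G|$ sheets of $\pi$. We see that the space $\mathcal E$ of flat holomorphic sections of $N_\fa^d(-D_0)$ on $\mathcal T$ is nonzero.

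Let $W$ be the space of sections of $N_\fa^d(-D_0)$ on the generic fibre of $P$. It has finite dimension over the field $\bc(B)$. Take rational coordinates $(\mathsf x,\mathsf y)$ on $X$, with $\mathsf x\in\bc(B)$. Let $\nabla$ be the Lie derivative along the rational generator $v$ of $\fa$ with $v(\mathsf x)=1$. The $\bc(B)$-subspaces
\[
W^0=W,\qquad W^{i+1}=\{w\in W^i:\nabla w\in W^i\}
\]
decrease to a $\nabla$-stable subspace, with a basis $w_1,\dots,w_r$.

We take $\Delta$ outside a suitable finite subset of $B$. Holomorphic sections on $\mathcal T$ are then combinations of elements of $W$ whose coefficients are functions on $\Delta$. The map induced by $\nabla$ from $W^i$ to the rational sections modulo $W^i$ is $\bc(B)$-linear. Also $\bc(X)$ and the field of meromorphic functions on $\Delta$ are linearly disjoint over $\bc(B)$. By induction on $i$, a flat section is therefore a combination of the $w_j$. For such combinations, flatness is a linear differential system of rank $r$ on $\Delta$. So $\mathcal E$ has a basis
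\[
F_i=\sum_js_{ij}(\mathsf x)\,w_j,\qquad 1\le i\le r.
\]

The Wronskian of the $F_i$, taken with respect to local first integrals, is a nonzero flat holomorphic section of $N_\fa^e$ on $\mathcal T$, where $e=rd-r(r-1)/2$. It vanishes on $D_0$. If $e=0$ it is a holomorphic function on $\mathcal T$ with a zero on each fibre, hence identically zero. So $e\ne0$, and there is a local first integral $f$ for which the Wronskian is $\po_f^e$. In the coordinates $(\mathsf x,\mathsf y)$ this says that
\[
(\po_{\mathsf y}f)^{-e}=\det\big(s_{ij}(\mathsf x)\big)\cdot\operatorname{Wr}_{\mathsf y}(w_1,\dots,w_r).
\]
The last factor is a rational function. Hence $\po_{\mathsf y}^2f/\po_{\mathsf y}f$ is rational, and it defines a rational affine structure.

\subsection{The complement is strongly pseudoconvex}

In case (ii) of Proposition~\ref{prop:ueda}, the surface $X\setminus A$ has an exhaustion which is strictly plurisubharmonic outside a compact set. By \cite{Grauert,Nara} it is a proper modification of a normal Stein surface $X_0$, and is isomorphic to $X_0$ near infinity. We embed $X_0$ properly in some $\bc^\nu$.

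We need the following consequence of the theorem of Harvey and Lawson \cite{HL} (see also \cite{Dinh}). Let $E$ be a holomorphic $1$-chain defined outside a ball of $\bc^\nu$. For a holomorphic one-form $\alpha$ on $\bc^\nu$, let $I(E)(\alpha)$ be the integral of $\alpha$ over the intersection of $E$ with a large generic sphere. This does not depend on the sphere. Then {\it $E$ agrees near infinity with a holomorphic chain of $\bc^\nu$ if and only if $I(E)=0$.}

\begin{Lemma}\label{lem:moment}
If $C$ carries no saddle-node, every $\vr_j$ is linear.
\end{Lemma}

\begin{proof}
For $c\in T_j$ let $E_j(c)$ be the curve $\{H_j=c\}\subset Y_j$. On it $\mI t_j$ is constant, so it tends to $C$ in the direction of the bisector of $\Sigma_j$. It is closed in a punctured neighborhood of $C$. Put $I_j(c)=I(\pi_*E_j(c))$. For each $\alpha$, the function $I_j(c)(\alpha)$ is holomorphic in $c$. We make three observations.

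\smallskip
(a) Let $c$ be close to the fixed point of $\vr_j$. The corresponding orbit of $h$ stays in a small disc, and tends to $0$ in both directions. So $L_c=E_j(c)\cup E_{j+1}(\vr_j(c))$ is a single leaf, closed in $Y\setminus C$. It lies in an arbitrarily small neighborhood of $C$ as $c$ approaches the fixed point. Its image is a closed curve of $X_0$, and therefore
\[
I_j(c)+I_{j+1}(\vr_j(c))=0.
\]

(b) No $I_j$ vanishes identically. Suppose that $I_j(c)=0$, with $c$ as in (a). Then $\pi_*E_j(c)$ extends to a closed chain, whose support contains the irreducible curve $\pi(L_c)$. So some $g\in G$ maps points of $E_{j+1}(\vr_j(c))$ arbitrarily near $C$ into $E_j(c)$. It follows that $g(L_c)=L_c$, and that the rotation $\mu_g$ takes the bisector of $\Sigma_{j+1}$ to that of $\Sigma_j$. On $L_c$, the argument of $x$ sweeps out the arc between these bisectors, up to an error which tends to zero as $c$ approaches the fixed point. This arc has length $\pi/k\le\pi$, and is not preserved by $\mu_g$. This is a contradiction.

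\smallskip
(c) Let $c$ stay in a compact subset of $T_j$, and let $c'$ be close enough to a puncture of some $T_i$. If $I_j(c)+I_i(c')=0$, then $I_j(c)=0$. Indeed, by (a) we have $I_j(c)=I_{i'}(c'')$, where $E_{i'}(c'')$ is the other end of the closed leaf through $E_i(c')$. That leaf stays very close to $C$. By iterating $h^{\pm1}$, we see that the leaf through any point of $E_j(c)$ reaches a definite distance from $C$. So $\pi_*E_j(c)$ and $\pi_*E_{i'}(c'')$ have no common component. Their difference extends to a chain of $\bc^\nu$, and the positive part of this chain extends $\pi_*E_j(c)$. Hence $I_j(c)=0$.

\smallskip
Consider the analytic set $\{I_j(c)+I_{j+1}(c')=0\}$ in $T_j\times T_{j+1}$. By (b) and (c) it is a proper subset. By (a) it has an irreducible component $R$, a curve, which contains the graph of $\vr_j$. The two projections of $R$ are open maps. They are also proper, for otherwise (c) would make $I_j$ or $I_{j+1}$ vanish on an open set.

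On the normalization of $R$, the two projections pull back the projective structures of $T_j$ and $T_{j+1}$ to the same structure, since they do so along the graph of $\vr_j$. So on each local branch of $R$, developing maps satisfy $\dev_{j+1}(c')=M\dev_j(c)$ for a M\"obius map $M$. Each branch is thus the graph of a biholomorphism. Both projections are therefore finite unramified coverings of $\bc^*$. Each has a section near a puncture, given by $\vr_j$ or its inverse, so each has degree one. Thus $\vr_j$ extends to an automorphism of $\bc^*$ fixing the punctures.
\end{proof}

By Lemmas~\ref{lem:sn} and~\ref{lem:moment}, all the $\vr_j$ are M\"obius maps. The projective structure of $T_j$ differs from the standard one by a holomorphic quadratic differential $Q_j$ on $\bc^*$, and $\vr_j^*Q_{j+1}=Q_j$. Since $q_0$ is not constant, these differentials are nonzero. So the set $\mathcal S_j\subset\{0,\infty\}$ of nonremovable singularities of $Q_j$ is nonempty, and $\vr_j(\mathcal S_j)=\mathcal S_{j+1}$. As $\vr_j$ fixes $0$ or $\infty$, it fixes each point of $\mathcal S_j$. Hence all the $\vr_j$ have a common fixed point. Replacing the $H_j$ by their inverses if necessary, we may assume that all the $\vr_j$ are affine.

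The meromorphic functions $H_j$ now define a meromorphic affine structure on $Y\setminus C$. Near a regular point of $\fa$ on $C$ we have $\log H_j\sim\mathrm{const}\cdot x^{-k}$, so this structure has polynomial growth there. By Levi's theorem it is meromorphic on $Y$. Its average over $G$ is a meromorphic affine structure on $N$. In rational coordinates on $X$, this is a meromorphic solution $\mathsf e$ of \eqref{eq:linear} on $N$.

On a normal Stein surface, a meromorphic function defined on the connected complement of a compact set extends meromorphically to the whole surface \cite{MP}. So $\mathsf e$ extends to $X_0$, and hence to $X$. It is rational, and it still satisfies \eqref{eq:linear}. This proves Theorem~\ref{thm:main} for surfaces.

\subsection{Higher dimension}\label{ss:higher}

Let $\dim X\ge3$, and suppose that $\sigma$ is not rational. Its restriction to a general hyperplane section is still essential along some hypersurface. By induction, the restriction of $\fa$ to a general hyperplane section has a rational affine structure.

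Let $\Omega$ be a rational one-form defining $\fa$, and let the rational function $s$ define a general pencil of hyperplane sections. As $\bc$ is uncountable, the generic member of the pencil has an affine structure defined over a finite extension of $\bc(s)$. By averaging, it has one defined over $\bc(s)$. So there is a rational one-form $\eta$ on $X$ with
\[
(d\Omega-\eta\wedge\Omega)\wedge ds=0,\qquad d\eta\wedge ds=0.
\]
Since $\Omega\wedge d\Omega=0$, we can add a multiple of $ds$ to $\eta$ and get $d\Omega=\eta\wedge\Omega$. Then $d\eta=b\,\Omega\wedge ds$ for some rational function $b$. If $b=0$ we are done.

Otherwise replace $\Omega$ by $b\,\Omega$. Now $d\Omega\wedge ds=0$, so $d\Omega=a\,ds\wedge\Omega$ for a rational function $a$, and $da\wedge ds\wedge\Omega=0$. If $da\wedge ds=0$, the form $a\,ds$ is closed and we are done. If not, $\fa$ is defined by $da+a_1ds$, and integrability shows that $a_1$ is algebraic over $\bc(a,s)$. Then $\fa$ is the pull-back of a foliation $\mathcal G$ on a surface, and a general hyperplane section dominates this surface. The existence of a rational affine structure passes in both directions through dominant rational maps \cite[Proposition 2.9]{CP}. So $\mathcal G$ has one, and so does $\fa$. \qed

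\section{Foliations with projective transverse structure}\label{sec:appl}

Theorem D of \cite{LPT} describes the foliations that admit a rational projective triple. Together with Theorem~\ref{thm:main}, it gives the classification sought in \cite{Sc97,Sc04}, for arbitrary singularities and in all dimensions.

\begin{Corollary}\label{cor:class}
Let $\fa$ be a codimension one foliation on a projective manifold $X$, transversely projective on a nonempty Zariski open set. Then at least one of the following holds:
\begin{itemize}
\item[\rm(i)] the pull-back of $\fa$ by a generically finite Galois morphism is defined by a closed rational one-form;
\item[\rm(ii)] $\fa$ is a rational pull-back of a Riccati foliation on a ruled surface;
\item[\rm(iii)] $\fa$ is a rational pull-back of a tautological Riccati foliation over a polydisk Shimura modular orbifold.
\end{itemize}
\end{Corollary}

As noted in \cite{LPT}, on a surface we are in case (i) or (ii) as soon as the resolution of $\fa$ has a hyperbolic singularity, a saddle-node or a nonlinearizable saddle. For affine structures we obtain an analytic form of Singer's criterion.

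\begin{Corollary}\label{cor:affine}
A codimension one foliation on a projective manifold has a Liouvillian first integral if and only if it is transversely affine on a nonempty Zariski open set.
\end{Corollary}

\begin{proof}
A rational affine structure is holomorphic on a Zariski open set. Conversely, let an affine structure be given on such a set. By Theorem~\ref{thm:main} we may assume that the underlying projective structure is rational. Its flat connection has solvable monodromy. By \cite[Theorem E]{LPT}, a flat meromorphic $\mathfrak{sl}_2$-connection whose monodromy is not Zariski dense is, up to projective birational equivalence, either diagonal or unipotent on a generically finite covering, or a pull-back from a curve.

In the first case $\fa$ is defined by a closed rational one-form on the covering, and \cite[Proposition 2.9]{CP} applies. In the second case $\fa$ has a rational first integral, or it is the pull-back of a Riccati foliation $\mathcal R$ by a dominant map to a ruled surface. In the latter situation, restrict the given affine structure to a general surface in $X$, and average it over the fibres of this map. We obtain an affine structure for $\mathcal R$ outside an invariant algebraic curve. Since $\bp^1$ has no affine structure, this curve dominates the base of the ruling. By Liouville's theorem (see \cite[\S2]{CP}), $\mathcal R$ has a rational affine structure, and so does $\fa$.
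\end{proof}

\begin{Remark}\label{rem:local}
Theorem~\ref{thm:main} has no local analogue. By \cite{MR} there is a saddle-node with $k=1$ whose sectorial first integrals are related by the identity on one overlap, and by $K\mapsto\log(2e^K-1)$ on the other. The submersions $e^{K_j}-1$ define an affine structure outside the strong separatrix. This germ has no meromorphic projective structure. For such a structure the periodic functions $q_j$ would have polynomial growth, and hence be constant. The second transition would then be linear, or a M\"obius map in some integer power of $K$. In particular it would be algebraic, which it is not.
\end{Remark}

We have required $\sigma$ to be a genuine structure on $X\setminus D$, as in \cite{Sc04,CS10}. It is natural to ask whether a rational projective triple still exists, on every projective manifold, when $\sigma$ is allowed to have poles along transcendental leaves. Lemma~\ref{lem:mult} fails in that setting, and we do not settle the question here.

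\begin{thebibliography}{99}

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, {\it Foliations with algebraic limit sets}, Ann. of Math. 136 (1992), 429--446.

\bibitem{CSad} C. Camacho and P. Sad, {\it Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{CS01} C. Camacho and B. Sc\'ardua, {\it Holomorphic foliations with Liouvillian first integrals}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{CS10} C. Camacho and B. Sc\'ardua, {\it Extension theorems for analytic objects associated to foliations}, arXiv:1010.1315.

\bibitem{CLPT} B. Claudon, F. Loray, J. V. Pereira and F. Touzet, {\it Compact leaves of codimension one holomorphic foliations on projective manifolds}, arXiv:1512.06623.

\bibitem{CP} G. Cousin and J. V. Pereira, {\it Transversely affine foliations on projective manifolds}, arXiv:1305.2175.

\bibitem{Dinh} T.-C. Dinh, {\it Enveloppe polynomiale d'un compact de longueur finie et cha\^{\i}nes holomorphes \`a bord rectifiable}, Acta Math. 180 (1998).

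\bibitem{Fay} J. Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Grauert} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{HL} F. R. Harvey and H. B. Lawson, {\it On boundaries of complex analytic varieties, I}, Ann. of Math. 102 (1975).

\bibitem{Jou} J.-P. Jouanolou, {\it Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. 232 (1978).

\bibitem{Koike} T. Koike, {\it Ueda theory for compact curves with nodes}, arXiv:1507.00109.

\bibitem{LP} F. Loray and J. V. Pereira, {\it Transversely projective foliations on surfaces: existence of normal forms and prescription of the monodromy}, arXiv:math/0512397.

\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, {\it Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. 3 (2016), 263--308; arXiv:1402.1382.

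\bibitem{MR} J. Martinet and J.-P. Ramis, {\it Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math. IH\'ES 55 (1982).

\bibitem{MM} J.-F. Mattei and R. Moussu, {\it Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\bibitem{MP} J. Merker and E. Porten, {\it The Hartogs extension theorem on $(n-1)$-complete complex spaces}, arXiv:0704.3216.

\bibitem{Nara} R. Narasimhan, {\it The Levi problem for complex spaces, II}, Math. Ann. 146 (1962).

\bibitem{Neeman} A. Neeman, {\it Ueda theory: theorems and problems}, Mem. Amer. Math. Soc. 81 (1989).

\bibitem{PM95} R. P\'erez-Marco, {\it Sur une question de Dulac et Fatou}, C. R. Acad. Sci. Paris 321 (1995), 1045--1048.

\bibitem{PM18} R. P\'erez-Marco, {\it Solution to Briot and Bouquet problem on singularities of differential equations}, arXiv:1802.03630.

\bibitem{Sc97} B. Sc\'ardua, {\it Transversely affine and transversely projective holomorphic foliations}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 169--204.

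\bibitem{Sc04} B. Sc\'ardua, {\it Transversely projective holomorphic foliations with singularities}, arXiv:math/0412058.

\bibitem{Seidenberg} A. Seidenberg, {\it Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968).

\bibitem{Singer} M. F. Singer, {\it Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992).

\bibitem{Siu} Y.-T. Siu, {\it Techniques of extension of analytic objects}, Marcel Dekker, 1974.

\bibitem{Touzet} F. Touzet, {\it Sur les feuilletages holomorphes transversalement projectifs}, Ann. Inst. Fourier 53 (2003), 815--846.

\bibitem{Ueda} T. Ueda, {\it On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1982/83).

\end{thebibliography}

\end{document}
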